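# A short proof of modularity for $L_k(\mathfrak{sl}_3)$ at admissible levels with denominator 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k=-3+u/2$ with $u\ge3$ odd. Fasquel, Raymond and Ridout proved that inverse quantum Hamiltonian reduction produces all simple relaxed $L_k(\mathfrak{sl}_3)$-modules. They also computed the modular S-transforms of the generalised characters and evaluated the standard Verlinde formula. We give a short proof of these results. Modularity follows from Poisson summation and one reflection. Completeness follows from Duflo's theorem after inverting one root vector. The rest reduces to identities between Laurent polynomials.

## 1. Introduction

### Previous results

Kawasetsu, Ridout and Wood [KRW] classified the simple lower-bounded weight modules of $L_k=L_k(\mathfrak{sl}_3)$ with finite multiplicities, using Mathieu's coherent families [Ma]. They obtained modular transformations for $u=3$. Adamović, Creutzig and Genra [ACG] constructed $L_k$-modules from modules of the Bershadsky–Polyakov algebra. The S-matrix of that algebra is a special case of a formula of Arakawa and van Ekeren [AvE], obtained by a l'Hôpital limit.

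The full result for all odd $u$ is due to Fasquel, Raymond and Ridout [FRR]. Theirs is the only proof I know of.

### What is new

The contribution of this paper is the proof. It uses no result proved in [FRR] or [KRW]. It also uses neither the almost-irreducibility theorem of [ACG] nor any modularity theorem for fractional-level or W-algebra characters.

| Step | In [FRR] | Here |
|---|---|---|
| Bershadsky–Polyakov S-matrix | S- and T-matrices of all admissible modules, localisations, vanishing of meromorphic characters, four cases | Poisson summation and one reflection |
| Standard S-kernel | three S-matrices, factorised spectral flow, reparametrisation | one comparison of coefficients |
| Completeness | coherent families and the classification in [KRW] | Duflo's theorem and one inverted root vector |
| Other S-kernels | infinite coresolutions and spectral flow tables from [KRW] | three linear relations |
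| Verlinde formula | Galois symmetry and telescoping series | five polynomial identities |

The statement obtained is also slightly stronger. Completeness needs no hypothesis on multiplicities, the S-kernels are shown to be independent of the resolution used, and positivity is proved for every pair of simple modules.

As in [FRR], we compute what the standard Verlinde formula of [CR] predicts. We do not prove the conjecture that it gives the actual fusion product. For $\mathfrak{sl}_2$ that conjecture is proved in [Cr].

Several ideas come from elsewhere. Poisson summation of character numerators is the method of [KP, KW]. Root-vector localisation and the injective/locally nilpotent dichotomy are from [Ma, Fe]. Primitive ideals are used at admissible level in [AFR, AvE]. The two properties in Lemma 2 were isolated in [AKR1] and established for $\mathfrak{sl}_3$ in [ACG] by a different argument. Lemma 3 is an easy counterpart of the decompositions in [Pr, Liu]. The polynomials in §5.3 are suggested by the quantum group correspondence for $u=3$ in [CRR]. Finally, [FRR] remarks, without details, that completeness could also be proved by the method of [AKR2].

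## 2. Setting and statement

### 2.1 Notation

Write $\mathbf e(x)=e^{2\pi ix}$. Identify the Cartan subalgebra $\mathfrak h$ with its dual by the trace form, and put $|x|^2=\langle x,x\rangle$. The weights $\epsilon_1,\epsilon_2,\epsilon_3$ of $\mathbb C^3$ sum to zero and satisfy $\langle\epsilon_i,\epsilon_j\rangle=\delta_{ij}-\frac13$. The root vectors are the $E_{ij}$, and $\rho=\epsilon_1-\epsilon_3$. Let $P\supset Q$ be the weight and root lattices.

In $W=S_3$ put $w_1=(12)$, $w_2=(23)$, $w_3=(13)$ and $r=w_1w_2$, so that $r\epsilon_i=\epsilon_{i+1}$. The group $D_6$ is generated by $W$ and the diagram automorphism.

Let $\Lambda$ be the set of triples $\lambda=(\lambda_0,\lambda_1,\lambda_2)$ of nonnegative integers with sum $u-3$. Identify $\lambda$ with the weight $\lambda_1\epsilon_1-\lambda_2\epsilon_3$, and put
$$x_\lambda=\lambda+\rho-\tfrac u2\epsilon_1,\qquad j_\lambda=\langle\lambda,\epsilon_2\rangle,\qquad \Delta_\lambda=\frac{|x_\lambda|^2-2}{u},\qquad \kappa=\frac{u-3}3 .$$
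The rotation $\nabla\lambda=(\lambda_1,\lambda_2,\lambda_0)$ satisfies
$$\nabla\lambda+\rho=r^{-1}(\lambda+\rho)-u\epsilon_3,\qquad\text{so}\qquad \nabla\lambda\equiv\lambda-u\epsilon_i \pmod Q\ \text{ for each } i. \tag{1}$$

The *top* $\overline M$ of a lower-bounded module $M$ is its space of lowest conformal weight. We write $wM$ for the twist by $w$, and $\sigma^gM$ for the spectral flow along a current $g$ [Li]. The flow adds $(g,v)$ to the zero mode of a Heisenberg current $v$, where $(\,,\,)$ is the coefficient of the double pole. For $g\in P$, it changes weights and conformal weights by
$$(y,\Delta)\mapsto\big(y+kg,\ \Delta+\langle y,g\rangle+\tfrac k2|g|^2\big),$$
and $w\sigma^gw^{-1}=\sigma^{wg}$.

### 2.2 Quoted results

**Highest-weight modules.** Let $L(y)$ be the simple level-$k$ module with finite highest weight $y-\rho$. By [Ar3], every highest-weight $L_k$-module is simple, and the complete list is
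$$O_\lambda=L(\lambda+\rho),\qquad T_\lambda=L(w_1x_\lambda),\qquad L(x_\lambda),\qquad L(r^{-1}x_\lambda)\qquad(\lambda\in\Lambda).$$
Only the $O_\lambda$ have finite-dimensional tops, and $O_0$ is the vacuum module.

The automorphism $\sigma^{\epsilon_1}r$ permutes the affine Chevalley generators up to scalars. Hence $\sigma^{\epsilon_1}rL(y)\cong L(ry+\frac u2\epsilon_1)$, and (1) gives
$$wO_\lambda\cong O_\lambda,\quad L(x_\lambda)\cong\sigma^{\epsilon_1}O_{\nabla\lambda},\quad L(r^{-1}x_\lambda)\cong\sigma^{-\epsilon_3}O_\lambda,\quad T_{\nabla\lambda}\cong\sigma^{\epsilon_1}rT_\lambda . \tag{2}$$

**The Bershadsky–Polyakov algebra** [Ar2, FKR]. The simple algebra $\mathsf{BP}$ at level $k$ is generated by fields $J,G^+,G^-$ of conformal weights $1,2,1$, with $(J,J)=\kappa$. Its simple modules are the minimal reductions $H_\lambda$ of the $O_\lambda$, and $\sigma^JH_\lambda\cong H_{\nabla\lambda}$. The top $\overline H_\lambda$ has conformal weight $\Delta_\lambda-k/3$. It has a basis $(G^-_0)^n|\lambda\rangle$, $0\le n\le\lambda_2$, with $J_0$-eigenvalues $j_\lambda-n$.

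Minimal reduction is exact and sends Verma modules to Verma modules [Ar1]. Applied to the character formula of [KW], this gives the known formula [KRoW, Ar1] for $\chi_\lambda=\operatorname{tr}_{H_\lambda}\mathbf e(\zeta J_0+\tau(L_0-c/24))$:
$$\chi_\lambda=\mathbf e(-\kappa\zeta/2)\frac{\Theta_\lambda}{\eta\vartheta},\qquad \Theta_\lambda=\sum_{w\in W}\det w\sum_{p\in w(\lambda+\rho)+uQ}\mathcal G\big(p-\tfrac u2\epsilon_1\big). \tag{3}$$
Here $\mathcal G(y)=\mathbf e(\zeta\langle y,\epsilon_2\rangle+\tau|y|^2/u)$ and $\eta$ is Dedekind's function. With $z=\mathbf e(\zeta)$ and $q=\mathbf e(\tau)$,
$$\vartheta=q^{1/8}z^{1/2}\prod_{n\ge1}(1-q^n)(1-zq^n)(1-z^{-1}q^{n-1}).$$

**Free fields** [RW, BDT]. Let $\mathsf G$ be the $\beta\gamma$ system with $c=2$, and put $N={:}\beta\gamma{:}$. Its simple lower-bounded weight modules are $F_\mu$ for $0\ne\mu\in\mathbb C/\mathbb Z$, the vacuum module $F_-$, and $F_+=\sigma^{-N}F_-$. Each is freely generated by the negative modes from a top of conformal weight $0$. On these tops $N_0$ has simple spectrum $\mu+\mathbb Z$, $\mathbb Z_{\le0}$ and $\mathbb Z_{>0}$, respectively. Put $F_0=F_-\oplus F_+$.

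Let $\Pi$ be the half-lattice algebra generated by $a,d,e^{\pm a}$, with $(a,d)=2$, $(a,a)=(d,d)=0$ and $c=8k+2$. Its simple lower-bounded weight modules are
$$\Pi_\nu=\mathbb C[a_{-n},d_{-n}:n>0]\otimes\operatorname{span}\{e^{sa-d/2}:s\in\nu+\mathbb Z\},\qquad \nu\in\mathbb C/\mathbb Z .$$
Here $a_0=-1$, $d_0=2s$, and the top has conformal weight $k/3$.

**Inverse reduction** [ACG]. There is a conformal embedding $L_k\to\mathsf{BP}\otimes\mathsf G\otimes\Pi$ with
$$\begin{gathered}E_{13}=e^a,\quad E_{23}=\beta,\quad E_{12}=\gamma e^a,\quad \epsilon_1=\tfrac k3a+\tfrac12d,\quad \epsilon_2=J+N-\tfrac k3a,\\ E_{32}=G^-+\cdots,\qquad E_{21}=G^+e^{-a}+\cdots .\end{gathered} \tag{4}$$
The omitted terms lie in the subalgebra generated by $J$, $\mathsf G$ and $\Pi$. We use the coordinates of [FRR]. They come from those of [ACG] by $\gamma\mapsto-\gamma$, $G^\pm\mapsto G^\pm e^{\mp a}$, $J\mapsto J-\kappa a$ and $d\mapsto d+2J-\kappa a$.

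**Classical facts.** Put $U=U(\mathfrak{sl}_3)$.

- Taking tops is a bijection from simple lower-bounded $L_k$-modules to simple modules of a certain quotient of $U$ [Zh, FZ].
- Every simple $U$-module has the same annihilator as some simple highest-weight module [Du].
- The Kac–Peterson S-matrix at integer level $u-3$ is unitary. Its columns, divided by their vacuum entries, are the characters of the fusion ring $\mathsf F$. This ring has basis $b_\lambda$ ($\lambda\in\Lambda$) and structure constants $\mathcal N_{\lambda\lambda'}^{\lambda''}\in\mathbb Z_{\ge0}$, which vanish unless $\lambda+\lambda'-\lambda''\in Q$ [KP, DMS].

### 2.3 Standard modules

Call $H_\lambda\otimes F\otimes\Pi_\nu$, with $F$ simple and lower bounded as above, a *product module*. It is an $L_k$-module with lowest conformal weight $\Delta_\lambda$. Put
$$R_{\lambda,\xi}=H_\lambda\otimes F_\mu\otimes\Pi_\nu ,$$
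where $\xi\in\mathfrak h/Q$ is the coset of its weights. By (4), $(\mu,\nu)\mapsto\xi$ is a bijection, and $\mu=\mu_2$, where
$$\mu_i=\mu_i(\lambda,\xi)=\langle\xi,\epsilon_i\rangle-j_\lambda-u/6\in\mathbb C/\mathbb Z .$$
If $\mu_2=0$, then $R_{\lambda,\xi}=S_{\lambda,\xi}\oplus S'_{\lambda,\xi}$, the summands coming from $F_-$ and $F_+$. The *standard modules* are the $\sigma^gR_{\lambda,\xi}$ with $g\in P$.

For $v=\zeta J+\zeta'a+h$ with $h\in\mathfrak h$, their *generalised characters* are
$$\operatorname{ch}[M](v,\tau)=\operatorname{tr}_M\mathbf e\big(v_0+\tau(L_0-c/24)\big).$$
These are the traces of [FRR] in different linear coordinates. As there, they are formal sums of delta functions, with the conventions
$$\sum_{y\in\xi+Q}\mathbf e(\langle y,h\rangle)=\sum_{p\in P}\mathbf e(\langle\xi,p\rangle)\,\delta(h-p),\qquad \delta(h/\tau)=|\tau|^2\delta(h).$$
Such sums are compared coefficient by coefficient, on the support of each delta function.

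Let $K$ be the Grothendieck group spanned by the spectral flows of the simple lower-bounded weight modules with real weights. A subquotient of a standard module need not carry an action of $J_0$. In [FRR] it is given a character by writing its class as a series of standard classes. The S-transform is then taken termwise, and the resulting geometric series are summed. This amounts to working in the localisation $K'$ of the $\mathbb Z[P]$-module $K$ at all $1-\sigma^g$ with $g\neq0$.

### 2.4 The theorem

**Theorem.** Let $u\ge3$ be odd. In (B)–(D) all weights are real.

**(A) Completeness.** Every simple lower-bounded weight $L_k$-module is some $R_{\lambda,\xi}$, a $D_6$-twist of some $S_{\lambda,\xi}$, or a $W$-twist of a highest-weight module. In particular, those whose top weights fill a $Q$-coset (fully relaxed) are of the first kind. Those whose top weights fill half a coset (semirelaxed) are of the second. All are composition factors of standard modules.

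**(B) Modularity.** With normalised Haar measure on $\mathfrak h_{\mathbb R}/Q$,
$$\operatorname{ch}[\sigma^gR_{\lambda,\xi}]\big(\tfrac v\tau,-\tfrac1\tau\big)=A\sum_{g'\in P}\sum_{\lambda'\in\Lambda}\int\mathsf S[\sigma^gR_{\lambda,\xi}]\;\operatorname{ch}[\sigma^{g'}R_{\lambda',\xi'}](v,\tau)\,d\xi' .$$
The kernel, a function of $(g',\lambda',\xi')$, and the automorphy factor are given by
$$\mathsf S[\sigma^gR_{\lambda,\xi}]=\mathbf e\big(-\tfrac u2\langle g,g'\rangle-\langle\xi,g'\rangle-\langle g,\xi'\rangle\big)\,\mathsf B_{\lambda\lambda'},$$
$$\mathsf B_{\lambda\lambda'}=\frac{i}{\sqrt3\,u}\,\mathbf e\big(j_\lambda+j_{\lambda'}-\tfrac u3\big)\sum_{w\in W}\det w\;\mathbf e\big(-\tfrac2u\langle w(\lambda+\rho),\lambda'+\rho\rangle\big),$$
$$A=-\frac{|\tau|^2}{\tau^2}\,\mathbf e\Big(\frac{(v,v)}{2\tau}+\big(\zeta'+\tfrac\kappa2\zeta\big)\big(1-\tfrac1\tau\big)\Big).$$

**(C) The other modules.** The group $K$ embeds in $K'$, and the $[R_{\lambda,\xi}]$ form a basis of $K'$ over the localised ring. So $\mathsf S$ has a unique additive extension to $K$, with values rational on the torus of $\xi'$, such that $\sigma^g$ multiplies it by $\mathbf e(-\langle g,\xi'+\frac u2g'\rangle)$. Put
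$$X_i=\mathbf e\big(j_{\lambda'}-\tfrac u3-\langle\epsilon_i,\xi'\rangle\big),\qquad D=\prod_{i=1}^3(1+X_i)=2+\sum_{i=1}^3(X_i+X_i^{-1}).$$
Then
$$\mathsf S[S_{\lambda,\xi}]=\frac{\mathsf S[R_{\lambda,\xi}]}{1+X_2^{-1}},\qquad \mathsf S[O_\lambda]=\frac{\mathsf S[R_{\nabla\lambda,\lambda}]}{D},\qquad \mathsf S[T_\lambda]=\frac{1+X_1+X_3^{-1}}{D}\,\mathsf S[R_{\lambda,\lambda-u\epsilon_2/2}].$$
Twisting by $w\in W$ replaces $X_i$ by $X_{w(i)}$ and applies $w$ to the weight coset of $R$. Together with spectral flow, this covers every simple class.

**(D) Verlinde formula.** The standard Verlinde product of any two simple classes is a finite sum of simple classes with nonnegative integer coefficients. With $\xi''=\xi+\xi'$,
$$[R_{\lambda,\xi}]\boxtimes[R_{\lambda',\xi'}]=\sum_{\lambda''}\mathcal N_{\lambda\lambda'}^{\lambda''}\Big(2[R_{\nabla^{-1}\lambda'',\xi''}]+\sum_{i=1}^3\big([\sigma^{\epsilon_i}R_{\nabla\lambda'',\xi''-u\epsilon_i/2}]+[\sigma^{-\epsilon_i}R_{\lambda'',\xi''+u\epsilon_i/2}]\big)\Big).$$

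These are the main results of [FRR, §5]. There $\xi$ is called $\gamma$, the coweights $g^1,g^2,g^3$ are $\epsilon_1,-\epsilon_3,-\epsilon_2$, and the modules of highest weights $\Lambda^1_\lambda$ and $\Lambda^2_\lambda$ are $T_\lambda$ and $\sigma^{-\epsilon_3}O_\lambda$.

## 3. Proof of (B)

**Lemma 1.** We have
$$\chi_\lambda\big(\tfrac\zeta\tau,-\tfrac1\tau\big)=\mathbf e\Big(\frac{\kappa\zeta^2}{2\tau}+\frac{\kappa\zeta}2\big(1-\tfrac1\tau\big)\Big)\sum_{\lambda'}\mathsf B_{\lambda\lambda'}\,\chi_{\lambda'}(\zeta,\tau).$$

*Proof.* For $p\in P$ put $\Psi_\lambda(p)=\sum_w\det w\;\mathbf e(-\langle w(\lambda+\rho),p\rangle/u)$. This function is alternating under $W$ and periodic modulo $uQ$.

The lattice $uQ$ has covolume $\sqrt3u^2$ and dual $P/u$. Poisson summation of the Gaussian in (3) gives
$$\Theta_\lambda\big(\tfrac\zeta\tau,-\tfrac1\tau\big)=\frac{-i\tau}{2\sqrt3\,u}\,\mathbf e\Big(\frac{u\zeta^2}{6\tau}\Big)\sum_{y\in\frac12P}C(y)\mathcal G(y),\qquad C(y)=\mathbf e(\langle y,\epsilon_1\rangle)\Psi_\lambda(2y).$$
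The reflection $w_3$ fixes $\epsilon_2$, so
$$\mathcal G(w_3y)=\mathcal G(y),\qquad C(w_3y)=-\mathbf e(\langle y,\epsilon_3-\epsilon_1\rangle)\,C(y).$$
There are four cosets of $P$ in $\frac12P$. On $P$ and $P+\frac12\epsilon_2$ the factor in the second formula is $-1$, so these cosets contribute zero. On $P+\frac12\epsilon_1$ and $P+\frac12\epsilon_3$ it is $+1$, and $w_3$ exchanges them. Since $u$ is odd, the whole sum is twice the sum over $y=p-\frac u2\epsilon_1$ with $p\in P$.

Now
$$C\big(p-\tfrac u2\epsilon_1\big)=\mathbf e\big(\langle p,\epsilon_1\rangle-\tfrac u3\big)\,\Psi_\lambda(2p-u\epsilon_1).$$
This is alternating in $p$ under $W\ltimes uQ$, because $W$ acts trivially on $P/Q$. It therefore vanishes off the free orbits, which are the orbits of the $\lambda'+\rho$ with $\lambda'\in\Lambda$. Hence the sum equals $2\sum_{\lambda'}C(x_{\lambda'})\Theta_{\lambda'}$.

The classical transformation laws multiply $\eta\vartheta$ by $-\tau\,\mathbf e(\zeta^2/2\tau)$. The lemma follows, since $\frac{i}{\sqrt3u}C(x_{\lambda'})=\mathsf B_{\lambda\lambda'}$. ∎

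*Proof of (B).* Put $f_\lambda(v,\tau)=\mathbf e(-\zeta')\chi_\lambda(\zeta,\tau)/\eta(\tau)^4$. Fix a basis vector of $H_\lambda$ and a monomial in the negative modes of $\beta,\gamma,a,d$. As the free-field top vector varies, each weight in $\xi+Q$ occurs once. Thus $\operatorname{ch}[R_{\lambda,\xi}]=f_\lambda\sum_{y\in\xi+Q}\mathbf e(\langle y,h\rangle)$, and
$$\operatorname{ch}[\sigma^gR_{\lambda,\xi}]=\mathbf e\big((g,v)+\tfrac k2|g|^2\tau\big)\,f_\lambda\sum_{p\in P}\mathbf e(\langle\xi,p\rangle)\,\delta(h+\tau g-p).$$
On the left of (B), put $p=-g'$. On the right, integration over $\xi'$ selects $p=g$. Both sides become sums over $g'$ of multiples of $\delta(h+\tau g'-g)$. After cancelling $\mathbf e(-\langle\xi,g'\rangle)$, the two coefficients are
$$|\tau|^2\,\mathbf e\Big(\frac{(g,v)}\tau-\frac{k|g|^2}{2\tau}\Big)f_\lambda\big(\tfrac v\tau,-\tfrac1\tau\big)\quad\text{and}\quad A\,\mathbf e\Big((g',v)+\frac{k|g'|^2\tau}2-\frac u2\langle g,g'\rangle\Big)\sum_{\lambda'}\mathsf B_{\lambda\lambda'}f_{\lambda'} .$$
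On the support $h=g-\tau g'$, the two displayed exponents differ by
$$\frac{2(h,v)-(h,h)}{2\tau}+3\langle g,g'\rangle\equiv\frac{(v,v)-\kappa\zeta^2}{2\tau}\pmod{\mathbb Z}.$$
Lemma 1 and $\eta(-1/\tau)^4=-\tau^2\eta(\tau)^4$ now show that the coefficients agree. ∎

## 4. Proof of (A)

**Lemma 2.** A product module $M$ is generated over $L_k$ by its top, and every nonzero submodule meets the top.

*Proof.* Let $M'$ be the submodule generated by $\overline M$, and put
$$Y=\{y\in H_\lambda\otimes F: y\otimes\Pi_\nu\subset M'\}.$$
The currents $E_{13}$ and $\epsilon_1$ act on $\Pi_\nu$ alone, and they generate it from its top. Indeed, the modes of $e^a$ produce the coefficients of $\exp\sum_{n>0}a_{-n}z^n/n$, which generate $\mathbb C[a_{-1},a_{-2},\dots]$. The modes of $\epsilon_1$ then supply the $d_{-n}$. So $Y\ne0$.

Suppose that $X\in\mathsf{BP}\otimes\mathsf G$ and that the modes of some $Xe^{na}$ map $Y\otimes\Pi_\nu$ into $M'$. Multiplying on the right by the commuting field $e^{-na}$ shows that the modes of $X$ preserve $Y$. By (4), this applies successively to $X=\beta,\gamma,J,G^\pm$. Since $H_\lambda\otimes F$ is simple, $M'=M$.

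The embedding is conformal, so the contragredient of $M$ is again a product module. If a submodule of $M$ misses the top, its annihilator contains the top of the contragredient. By the first part the annihilator is everything, so the submodule is zero. ∎

A module with these two properties is determined by its top: it is the module induced from the top, modulo the largest submodule missing the top. It is simple if its top is simple.

Write $E=E_{13}\in U$. Since $\operatorname{ad}E$ is locally nilpotent, the Ore localisation $U[E^{-1}]$ exists. Let $\mathcal D$ be the tensor product of the Weyl algebra $\mathbb C\langle\beta_0,\gamma_0\rangle$ with $\mathbb C\langle E^{\pm1},d_0\rangle$, where $[d_0,E]=2E$. Its simple weight modules are the $\overline F\otimes\overline\Pi_\nu$ with $F$ simple. The zero modes of (4) define a homomorphism
$$\varphi_\lambda:U\to\operatorname{End}(\overline H_\lambda)\otimes\mathcal D .$$
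Its kernel $I_\lambda$, like every two-sided ideal of $U$, is stable under inner automorphisms, hence under $W$-twists.

**Lemma 3.** The extension of $\varphi_\lambda$ to $U[E^{-1}]$ is surjective, with kernel $U[E^{-1}]I_\lambda$. The simple weight $U[E^{-1}]$-modules killed by $I_\lambda$ are exactly the tops of the product modules with label $\lambda$.

*Proof.* By (4), the image contains successively $E^{\pm1}$, $d_0$, $\beta_0$, $\gamma_0$, $J_0$ and $G_0^\pm$. The last three act irreducibly on the finite-dimensional space $\overline H_\lambda$, so they generate its endomorphism algebra. The kernel is as stated because every element has the form $E^{-n}x$ with $x\in U$.

Every module over $\operatorname{End}(\overline H_\lambda)\otimes\mathcal D$ has the form $\overline H_\lambda\otimes V$ for a $\mathcal D$-module $V$. It is simple, or weight, exactly when $V$ is. ∎

Put $\xi_i=\xi_i(\lambda)=\lambda-\frac u2\epsilon_i+Q$. These three cosets are distinct because $u$ is odd.

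**Lemma 4.** The module $S_{\lambda,\xi}$ is simple unless $\xi$ is $\xi_1$ or $\xi_3$. In those cases
$$[S_{\lambda,\xi_1}]=[\sigma^{-\epsilon_1}O_\lambda]+[w_1T_\lambda],\qquad [S_{\lambda,\xi_3}]=[\sigma^{-\epsilon_3}O_\lambda]+[rT_\lambda]. \tag{5}$$

*Proof.* The vectors $v_s=|\lambda\rangle\otimes|0\rangle\otimes e^{sa-d/2}$ span the part of the top with the largest $\epsilon_2$-eigenvalue. So $E_{21}$ and $E_{23}$ kill them, while $Ev_s=v_{s+1}$ and $E_{31}v_s\in\mathbb Cv_{s-1}$.

By (4), the $v_s$ generate the top under $E_{12}$ and $E_{32}$. By Lemma 3, a nonzero submodule $V$ of the top has $\bigcup_nE^{-n}V$ equal to the whole top, so $V$ contains some $v_s$. Hence $S_{\lambda,\xi}$ is simple if no $E_{31}v_s$ vanishes.

By the Sugawara formula, the Casimir element acts on the top by $u\Delta_\lambda=|x_\lambda|^2-2$. Expand it with $E_{21},E_{23},E_{31}$ as the positive root vectors. This gives
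$$2EE_{31}v_s=\big(|x_\lambda|^2-|y|^2\big)v_s,\qquad y=\operatorname{wt}(v_s)+r\rho .$$
Since $\langle y,\epsilon_2\rangle=j_\lambda+u/6=\langle x_\lambda,\epsilon_2\rangle$, the right side vanishes exactly when $y=x_\lambda$ or $y=w_3x_\lambda$. This happens for one $s$ if $\xi=\xi_1$ or $\xi_3$ respectively, and for no $s$ otherwise.

For that $s$, the vector $v_s$ generates an $r$-twisted highest-weight module, which does not contain $v_{s-1}$. The quotient is generated by $v_{s-1}$, by Lemma 2, and is a $w_1$-twisted highest-weight module. Highest-weight $L_k$-modules are simple, so the factors are $rL(r^{-1}y)$ and $w_1L(w_1y)$. Now use $r^{-1}w_3=w_1$ and (2). ∎

By (4), flowing along $\epsilon_2=J+N-\frac k3a$ turns $H_\lambda\otimes F_+$ into $H_{\nabla\lambda}\otimes F_-$ and only shifts $\nu$. Therefore
$$R_{\lambda,\xi}\cong S_{\lambda,\xi}\oplus\sigma^{-\epsilon_2}S_{\nabla\lambda,\,\xi+u\epsilon_2/2}\qquad(\mu_2=0). \tag{6}$$
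By (1), adding $\frac u2\epsilon_2$ sends $\xi_1(\lambda)$ to $\xi_3(\nabla\lambda)$, and $\xi_3(\lambda)$ to $\xi_1(\nabla\lambda)$. So both summands are simple except in two cases, where (2) and (5) give
$$\begin{aligned}[R_{\lambda,\xi_1}]&=[\sigma^{-\epsilon_1}O_\lambda]+[\sigma^{\epsilon_1}O_{\nabla\lambda}]+[w_1T_\lambda]+[w_2w_1T_\lambda],\\ [R_{\lambda,\xi_3}]&=[\sigma^{-\epsilon_3}O_\lambda]+[\sigma^{\epsilon_3}O_{\nabla\lambda}]+[rT_\lambda]+[w_1rT_\lambda].\end{aligned} \tag{7}$$
Each line consists of $W$-twists of $L(r^{-1}x_\lambda)$, $L(x_\lambda)$ and $T_\lambda$, all of lowest conformal weight $\Delta_\lambda$. Thus, whenever $\mu_2=0$, the top of every composition factor of $R_{\lambda,\xi}$ is a subquotient of $\overline R_{\lambda,\xi}$.

In particular, $I_\lambda$ kills the tops of $L(r^{-1}x_\lambda)$, $L(x_\lambda)$ and $T_\lambda$. By Duflo's theorem and the list in §2.2, any infinite-dimensional simple top has the same annihilator as one of these, for some $\lambda$. We conclude:
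$$\text{every infinite-dimensional simple top is killed by some } I_\lambda. \tag{8}$$

**Lemma 5.** Each $R_{\lambda,\xi}$ has finite length, and all its composition factors have lowest conformal weight $\Delta_\lambda$. For $w\in W$ we have $[wR_{\lambda,\xi}]=[R_{\lambda,w\xi}]$.

*Proof.* Let $w\in\{w_1,w_2\}$. If $\mu_2$ vanishes at both $\xi$ and $w\xi$, then $(w,\xi)$ is $(w_1,\xi_3)$ or $(w_2,\xi_1)$. In that case $w$ fixes $\xi$ and the corresponding line of (7).

Otherwise we may assume, by symmetry, that $\mu_2(\lambda,\xi)\ne0$. Then $E_{23}=\beta_0$ and $E_{12}=\gamma_0E$ are bijective on $\overline R_{\lambda,\xi}$, so $E$ is bijective on $w\overline R_{\lambda,\xi}$. By Lemma 3, the simple $U[E^{-1}]$-subquotients of $w\overline R_{\lambda,\xi}$ are among the one or two summands of $\overline R_{\lambda,w\xi}$. Each summand occurs exactly once, because it alone accounts for the weight multiplicity $\dim\overline H_\lambda$ on some half-plane.

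If $\mu_2(\lambda,w\xi)\neq0$, the two tops are therefore isomorphic. Lemma 2 then gives $wR_{\lambda,\xi}\cong R_{\lambda,w\xi}$.

If $\mu_2(\lambda,w\xi)=0$, the two tops have the same composition factors over $U$. Each such factor is the top of a simple subquotient, so $wR_{\lambda,\xi}$ has all the composition factors of $R_{\lambda,w\xi}$. It has no others, since the two modules have the same finite weight multiplicities in each conformal degree.

This proves the first assertion whenever some $\mu_i$ vanishes. If none does, the isomorphisms above give $R_{\lambda,\xi}\cong w_3R_{\lambda,w_3\xi}$. So both $E$ and $E_{31}$ are injective on the top. Multiplicities are finite, so $E$ is bijective on every submodule of the top. Lemmas 3 and 2 show that $R_{\lambda,\xi}$ is simple. Since $w_1,w_2$ generate $W$, the lemma follows. ∎

*Proof of (A).* Let $M$ be a simple lower-bounded weight module. Each $E_{ij}$ acts on $\overline M$ either injectively or locally nilpotently. In the first case draw an arrow $i\to j$.

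Suppose there is no directed cycle. After a $W$-twist, $E_{12},E_{23},E_{13}$ are all locally nilpotent. By PBW, they generate a finite-dimensional space from any weight vector. That space contains a highest-weight vector, so $M$ is highest weight.

Suppose there is a cycle. After a $W$-twist it contains $1\to3$. Then $\overline M$ is infinite dimensional, so by (8) it is killed by some $I_\lambda$. It embeds in its localisation $\overline M[E^{-1}]$, which is simple over $U[E^{-1}]$ and is killed by the two-sided ideal $U[E^{-1}]I_\lambda$. By Lemma 3 this localisation is the top of a product module. In particular, $\overline M$ has finite multiplicities.

The product of the root vectors around the cycle is an injective endomorphism of each weight space, so it is bijective. Hence $E$ is bijective and $\overline M=\overline M[E^{-1}]$. By Lemma 2, $M$ is a product module.

If $M$ is of type $R$, so are its $W$-twists, by Lemma 5. If it is of type $S'$, apply the diagram automorphism, which preserves $\mathbb CE$ and negates $\epsilon_2$. The result is again a product module, by (8) and Lemmas 3 and 2. Its weights force it to be of type $S$.

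The last sentence of (A) follows from (2), (6), (7) and Lemma 5. ∎

The proof also shows, using (2) and (6), that every simple class in $K$ is a spectral flow of a $W$-twist of some $R$, $S$, $O$ or $T$.

## 5. Proof of (C) and (D)

### 5.1 The ring of standard classes

The Kac–Peterson matrix is $\frac{-i}{\sqrt3u}\Psi_\lambda(\lambda'+\rho)$, while §3 gives
$$\mathsf B_{\lambda\lambda'}=\frac{i}{\sqrt3\,u}\,\mathbf e\big(j_{\lambda'}-\tfrac u3\big)\,\Psi_\lambda\big(2(\lambda'+\rho)-u\epsilon_1\big).$$
The map $p\mapsto2p-u\epsilon_1$ is a $W$-equivariant bijection of the odd-order group $P/uQ$, so it permutes the free orbits. Thus $\mathsf B$ is the Kac–Peterson matrix with its columns permuted and multiplied by phases. Hence $\mathsf B$ is unitary, and the maps $b_\lambda\mapsto\mathsf B_{\lambda\lambda'}/\mathsf B_{0\lambda'}$ are the characters of $\mathsf F$.

By (1), $\Psi_{\nabla\lambda}(p)=\mathbf e(\langle p,\epsilon_1\rangle)\Psi_\lambda(p)$. So $\mathsf B_{\nabla\lambda,\lambda'}=\mathbf e(\frac u3-j_{\lambda'})\mathsf B_{\lambda\lambda'}$. Writing $\nabla$ also for the element $b_{\nabla0}\in\mathsf F$, we get $\nabla b_\lambda=b_{\nabla\lambda}$.

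Let $\mathcal A=\mathbb Z[P]\otimes\mathbb Z[\mathfrak h_{\mathbb R}/Q]\otimes\mathsf F$, with basis the *monomials* $\sigma^gt^\xi b_\lambda$. Let $W$ act on the first two factors. Define
$$\mathcal A\to K,\qquad \sigma^gt^\xi b_\lambda\mapsto[\sigma^gR_{\lambda,\xi}].$$
This map is $\mathbb Z[P]$-linear, and it is $W$-equivariant by Lemma 5.

**Lemma 6.** The maps $\mathcal A\to K\to K'$ are injective.

*Proof.* Suppose there is a nontrivial relation among standard classes. Choose $0\ne\alpha\in Q$ so that $\langle\,\cdot\,,\alpha\rangle$ separates the flows $g$ that occur. After a spectral flow, some unflowed $R_{\lambda,\xi}$ occurs, and every nonzero $g$ has $\langle g,\alpha\rangle>0$.

Some composition factor $M$ of $R_{\lambda,\xi}$ has infinitely many top weights on a ray in direction $\alpha$. If $\langle g,\alpha\rangle>0$, then $\sigma^{-g}M$ is not lower bounded. So $M$ occurs in no flowed term.

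Nor does $M$ occur in another unflowed term. Its weights determine $\xi$. By Lemma 3, $\varphi_\lambda$ sends the centre of $U$ to scalars, so $\overline M$ has the central character of $\overline{L(x_\lambda)}$. This determines $Wx_\lambda$. It then determines $x_\lambda$, because $\epsilon_2-\epsilon_3$ is the only root whose pairing with $x_\lambda$ is a positive integer. Thus $[M]$ cannot cancel, a contradiction.

For the second map, it suffices that $P$ acts freely on simple classes. Suppose $\sigma^gM\cong M$, with $M$ lower bounded and $g\ne0$. Choose a root $\epsilon_i-\epsilon_j$ not orthogonal to $g$. Powers of $\sigma^{\pm g}$ turn each mode of $E_{ij}$ or $E_{ji}$ into a positive mode, so all these modes act locally nilpotently. Then $M$ is integrable for an $\widehat{\mathfrak{sl}}_2$ of level $k\notin\mathbb Z$, which is impossible. ∎

Regard the localisation $\mathcal A'$ as a subgroup of $K'$. By (B), the map $\mathsf S/\mathsf B_{0\lambda'}$ is a ring homomorphism from $\mathcal A'$ to functions of $(g',\lambda',\xi')$. It sends the element
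$$X_i:=\sigma^{\epsilon_i}\,t^{-u\epsilon_i/2}\,\nabla^{-1}$$
to the function called $X_i$ in (C). We likewise regard $D$ as an element of $\mathcal A$. Note that $X_1X_2X_3=1$ and $X_i^6=\sigma^{6\epsilon_i}$. So each $1+X_i$ divides $1-\sigma^{6\epsilon_i}$ and is invertible in $\mathcal A'$.

### 5.2 Proof of (C)

It suffices to prove the following identities in $K'$:
$$[S_{\lambda,\xi}]=\frac{t^\xi b_\lambda}{1+X_2^{-1}},\qquad [O_\lambda]=\frac{t^\lambda\nabla b_\lambda}{D},\qquad [T_\lambda]=\frac{1+X_1+X_3^{-1}}{D}\,t^{\xi_2}b_\lambda . \tag{9}$$
They show that $\mathcal A'=K'$, and applying $\mathsf S$ gives the kernels.

Both sides of the first identity satisfy the linear relation (6). Iterating it six times shows that their difference is killed by $1-\sigma^{-6\epsilon_2}$. So the difference is zero.

Twisting the first formula of (5) by $w_1$, and using (2), we have
$$[T_\lambda]+\sigma^{-\epsilon_2}[O_\lambda]=\frac{t^{\xi_2}b_\lambda}{1+X_1^{-1}},\qquad [T_{\nabla\lambda}]=\sigma^{\epsilon_1}r[T_\lambda]. \tag{10}$$
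The values proposed in (9) satisfy the first relation because
$$1+X_1+X_3^{-1}+X_2^{-1}=D/(1+X_1^{-1}).$$
They satisfy the second because
$$\sigma^{\epsilon_1}r\big(t^{\xi_2(\lambda)}b_\lambda\big)=X_1t^{\xi_2(\nabla\lambda)}b_{\nabla\lambda},\qquad X_1\cdot r(1+X_1+X_3^{-1})=1+X_1+X_3^{-1}.$$

Let $o_\lambda$ be the difference between $[O_\lambda]$ and its proposed value. It is $W$-invariant. By (10), the corresponding difference for $T_\lambda$ is $-\sigma^{-\epsilon_2}o_\lambda$, and then $o_{\nabla\lambda}=\sigma^{-2\epsilon_3}o_\lambda$. Since $\nabla^3=1$, the element $1-\sigma^{-6\epsilon_3}$ kills $o_\lambda$. So both differences vanish. ∎

### 5.3 Proof of (D)

The standard Verlinde formula defines the coefficient of a standard class $[Z]$ in $[M]\boxtimes[M']$ to be
$$\sum_{g',\lambda'}\int\frac{\mathsf S[M]\,\mathsf S[M']}{\mathsf S[O_0]}\;\mathsf S[Z]^*\,d\xi' .$$
The kernel in (B) is unitary, by Fourier inversion and the unitarity of $\mathsf B$. So $[M]\boxtimes[M']$ is the class whose kernel is $\mathsf S[M]\mathsf S[M']/\mathsf S[O_0]$. Since $\mathsf S/\mathsf B_{0\lambda'}$ is multiplicative and $[O_0]=\nabla/D$,
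$$[M]\boxtimes[M']=\nabla^{-1}D\,[M]\,[M']\qquad\text{in }\mathcal A'. \tag{11}$$
Together with (9), this gives every product in closed form. Expanding $D$ gives the rule displayed in (D).

For positivity, put $\Phi[M]=\nabla^{-1}D[M]$. By (11), $\Phi$ turns $\boxtimes$ into ordinary multiplication. Give the monomial $\sigma^gt^\xi b_\lambda$ the degree with components $\deg_i=\langle\xi-\lambda,\epsilon_i\rangle\in\mathbb R/\mathbb Z$. A product of monomials is a nonnegative sum of monomials, and degrees add. We have $\deg_iX_i=0$, and $\deg_iX_j=\frac12$ for $j\ne i$. Put
$$\Sigma_i=\frac D{1+X_i},\qquad (p_1,p_2,p_3)=(X_2X_3^{-1},\,X_2,\,X_3^{-1}),\qquad p=\sum_ip_i,\qquad \bar p=\sum_ip_i^{-1}=w_2p .$$
Then $\deg p_i=\deg X_i$. By (9) and (2), the flows and $W$-twists of each type have exactly the following images, where $m$ is a monomial.

| Type | Image under $\Phi$ | Condition |
|---|---|---|
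| $R$ | $mD$ | none |
| $S$ | $m\Sigma_i$ | $\deg_im=\frac12$ |
| $T$ | $mp$ or $m\bar p$ | $\deg m=0$ |
| $O$ | $m$ | $\deg m=0$ |

Every entry is the image of an actual module of finite length, and every simple class appears. So it suffices to write each product of entries as a sum of entries. This is clear when one factor has type $R$ or $O$.

Let $\{i,j,l\}=\{1,2,3\}$. Since $p_j/p_l=X_i^{\pm1}$, we have $p_j+p_l=m_i(1+X_i)$ for a monomial $m_i$. The remaining products are given by
$$\Sigma_i\Sigma_j=(1+X_l)D,\qquad \Sigma_i^2=X_i^{-1}D+(X_j+X_l)\Sigma_i,\qquad p\,\Sigma_i=m_iD+p_i\Sigma_i,$$
$$p\bar p=1+D,\qquad p^2=p_1^2+p_2^2+p_3^2+2p_1^2\,\bar p,$$
and their images under $w_2$. The degree conditions hold because $\deg_iX_j=\deg_iX_l=\frac12$, $\deg_ip_i=0$ and $\deg p_i^2=0$. This completes the proof of the theorem. ∎
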